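\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\bf #1.}}{\hfill\rule{.5em}{1em}\medskip}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\CP{{\mathbb C\mathbb P}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Einstein Metrics, Blow-Ups, \\ and Symplectic Minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Can a blow-up of a $4$-manifold of general type carry an Einstein metric?
We settle this for a family of minimal symplectic Einstein $4$-manifolds with
unbounded $c_1^2$: none of their blow-ups is Einstein. On the other hand, we
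construct Einstein metrics on the manifolds obtained by blowing up the
singular points of certain hyperbolic orbifolds.
\end{abstract}

\bigskip

A Riemannian metric $g$ is {\em Einstein} if $\Ric =\lambda g$ for a constant
$\lambda$. LeBrun \cite{leb} determined which compact complex surfaces and
symplectic $4$-manifolds admit such a metric with $\lambda\geq 0$, and singled
out two difficulties in the case $\lambda<0$. The first is whether a
non-minimal surface of general type can ever be Einstein. The second is whether
symplectic Einstein $4$-manifolds obey an inequality of Noether type, bounding
$b_+$ in terms of $c_1^2$.

The first question makes equally good sense for symplectic manifolds. If $X$ is
minimal and of general type, Seiberg-Witten theory excludes Einstein metrics on
$X\# k\overline{\CP}_2$ once $k\geq c_1^2(X)/3$; see \cite{lric}. This deals
with all the blow-ups of $X$ only when $c_1^2(X)\leq 3$. Our first result deals
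with all the blow-ups of certain manifolds whose $c_1^2$ is as large as we
please.

\begin{main}\label{A}
For each integer $m\geq 1$, there is a compact minimal symplectic $4$-manifold
$X$ with $c_1^2=8m$ such that $X\# k\overline{\CP}_2$ admits an Einstein metric
if and only if $k=0$. Moreover, when $k\geq 1$, no smooth compact $4$-manifold
homotopy equivalent to $X\# k\overline{\CP}_2$ admits an Einstein metric.
\end{main}

The same method excludes some {\em minimal} symplectic manifolds which violate
every inequality of Noether type.

\begin{main}\label{B}
There is a sequence of compact minimal symplectic $4$-manifolds with
$c_1^2=2048$ and $b_+\to\infty$, such that neither they nor any of their
blow-ups admit Einstein metrics.
\end{main}

The obstruction behind these results goes back to Sambusetti \cite{sam}, who
combined the Gauss-Bonnet formula with the entropy estimate of Besson, Courtois
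and Gallot \cite{bcg}. His argument excludes Einstein metrics on blow-ups of
compact hyperbolic $4$-manifolds, but no such manifold is known to be
symplectic. We will use instead a link of Lagrangian tori with hyperbolic
complement, discovered by Martelli \cite{mar}, together with a localized form of
the entropy estimate. Related estimates for cusped manifolds appear in
\cite{bcs}, and related obstructions in \cite{and}. The Einstein metric on the
manifold $X$ of Theorem \ref{A} comes directly from the Dehn filling theorem of
Anderson \cite{and} and Bamler \cite{bam}.

Blowing up a {\em singular} point is a different matter. Let $\ZZ_p$ act on
$\CC^2$ by scalar multiplication. The blow-up of $\CC^2/\ZZ_p$ at the origin is
the smooth manifold ${\mathcal O}(-p)\to\CP_1$. We may therefore blow up any
point of a $4$-orbifold that is modeled on $\CC^2/\ZZ_p$. Here we do not ask
that the local complex coordinates respect a given orientation.

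\begin{main}\label{C}
Let $p=3$ or $5$. There is a sequence of compact orientable hyperbolic
$4$-orbifolds, with non-empty singular sets consisting of isolated points
modeled on $\CC^2/\ZZ_p$, such that blowing up all the singular points yields
smooth Einstein manifolds with $\lambda<0$ and $\chi\to\infty$.
\end{main}

These Einstein metrics are nearly hyperbolic on large open sets, and so are not
K\"ahler. The manifolds contain spheres of self-intersection $\pm p$, whereas
long Dehn fillings and the branched covers of Fine and Premoselli \cite{fp} are
aspherical. Theorem \ref{C} may be compared with Ozuch's theorem \cite{oz} that
a hyperbolic orbifold with $\RR^4/\{\pm1\}$ singularities is not a
Gromov-Hausdorff limit of smooth Einstein $4$-manifolds. Our spheres do not
shrink; they keep a definite size, while the orbifold grows around them.

These results fall short of answering LeBrun's questions as he posed them.
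Theorem \ref{A} concerns a class of symplectic manifolds rather than complex
surfaces. Theorem \ref{B} is evidence for a Noether-type inequality, and does
not prove one.

\medskip

We begin with the obstruction. On a compact oriented Einstein $4$-manifold, the
Gauss-Bonnet and signature formulas \cite{bes} give
\begin{equation}\label{gb}
(2\chi\pm3\tau)(M)=\frac{1}{4\pi^2}\int_M\Big(\frac{s^2}{24}+2|W_\pm|^2\Big)d\mu .
\end{equation}
If $\Ric=-3g$, it follows that
\begin{equation}\label{ht}
(2\chi-3|\tau|)(M)\geq\frac{3}{2\pi^2}\Vol(M,g).
\end{equation}
For comparison, a complete hyperbolic $4$-manifold $N$ of finite volume satisfies
\begin{equation}\label{hyp}
2\chi(N)=\frac{3}{2\pi^2}\Vol(N).
\end{equation}
We thus want a nearly sharp lower bound for volume. It is supplied by the
barycenter method of \cite{bcg}, which only needs the target to be hyperbolic
near the points where the Jacobian is estimated.

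\begin{lem}\label{vol}
Let $(X,g_0)$ be a compact oriented $4$-manifold of non-positive sectional
curvature. Let $U\subset X$ be a compact domain whose $r$-neighborhood has
constant curvature $-1$. Let $(M,g)$ be a compact connected oriented
$4$-manifold with $\Ric\geq-3g$, and let $f:M\to X$ have degree $d\neq0$. Then
$$\Vol(M,g)\geq|d|\,(\tanh r)^4\,\Vol(U,g_0).$$
\end{lem}

\begin{proof}
We may assume that $f$ is smooth. Its lift $\tilde f:\tilde M\to\tilde X$ to the
universal covers is then Lipschitz. For $z\in\tilde M$, let $\delta_z$ be the
distance from $z$ in $\tilde M$, and let $\rho_z$ be the distance from
$\tilde f(z)$ in $\tilde X$. Fix $c>3$, set $\phi(t)=\sqrt{1+t^2}$, and define
$$B(x,y)=\int_{\tilde M}\phi(\rho_z(y))\,e^{-c\delta_z(x)}\,d\mu(z),
\qquad x\in\tilde M,\quad y\in\tilde X.$$
The integral converges, because Bishop's inequality bounds the volume of a ball
of radius $t$ in $\tilde M$ by a constant times $e^{3t}$.

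Since $\tilde X$ is a Hadamard manifold of bounded curvature, the functions
$\phi\circ\rho_z$ are smooth, with uniformly bounded gradients and with
uniformly bounded, positive-definite Hessians. Thus $B(x,\cdot)$ is a proper
$C^2$ function with positive-definite Hessian, and has a unique critical point
$\tilde F(x)$. For fixed $x$, the $1$-Lipschitz function $\delta_z$ is smooth
near $x$ for almost every $z$. Dominated convergence therefore shows that $d_yB$
is $C^1$ in $(x,y)$, so $\tilde F$ is $C^1$ by the implicit function theorem. It
has the same equivariance as $\tilde f$, and hence descends to a map $F:M\to X$
homotopic to $f$.

Now suppose that $y=\tilde F(x)$ lies over $U$. Whenever $\rho_z(y)>0$, we claim
that
\begin{equation}\label{hess}
\Hess\rho_z\geq(\tanh r)\,(g_0-d\rho_z^2)\qquad\mbox{at }y.
\end{equation}
If $\rho_z(y)\leq r$, the distance sphere through $y$ has shape operator
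$(\coth\rho_z)I$ there. Otherwise, the shape operator $S$ is non-negative along
the whole geodesic from $\tilde f(z)$ to $y$, and satisfies $S'+S^2=I$ on the
final segment of length $r$. Hence $S\geq(\tanh r)I$ at $y$, as claimed.

The measure $\phi'(\rho_z(y))e^{-c\delta_z(x)}d\mu(z)$ has positive total mass
$a$, because $\tilde f$ is not constant. Divide it by $a$ to get a probability
measure $\nu$, and set
$$H=\int d\rho_z^2\,d\nu,\qquad G=\int d\delta_z^2\,d\nu,\qquad
K=a^{-1}\Hess_yB.$$
Here $H$ and $K$ are quadratic forms at $y$, and $G$ is a quadratic form at $x$.
Both $H$ and $G$ are non-negative and have trace $1$. The form $K$ is positive
definite, and (\ref{hess}) gives $K\geq(\tanh r)(I-H)$. Differentiating the
equation $d_yB(x,\tilde F(x))=0$ yields
$$K(d\tilde F(u),v)=c\int d\rho_z(v)\,d\delta_z(u)\,d\nu .$$
The right-hand side has absolute value at most $c\,H(v,v)^{1/2}G(u,u)^{1/2}$, so
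$$(\det K)\,|\Jac\tilde F|\leq c^4(\det H)^{1/2}(\det G)^{1/2}
\leq\frac{c^4}{16}(\det H)^{1/2}.$$
If $\det H=0$, the Jacobian vanishes. If not, we use the algebraic inequality of
\cite[Appendix B]{bcg}: every positive-definite symmetric $4\times4$ matrix of
trace $1$ satisfies
$$(\det H)^{1/2}\leq(2/3)^4\det(I-H).$$
In either case, $|\Jac F|\leq(c/(3\tanh r))^4$ on $F^{-1}(U)$. Therefore
$$|d|\Vol(U)\leq\int_{F^{-1}(U)}|\Jac F|\,d\mu
\leq\Big(\frac{c}{3\tanh r}\Big)^4\Vol(M,g),$$
and we finish by letting $c\searrow3$.
\end{proof}

In particular, such an $M$ has no metric with $\Ric\geq0$, since that metric
could be rescaled to have arbitrarily small volume. Any Einstein metric on $M$
can thus be normalized so that $\Ric=-3g$.

Now let $N$ be a complete oriented hyperbolic $4$-manifold of finite volume,
whose cusps have the form
$$(-\infty,0]\times T^3,\qquad dt^2+e^{2t}h,$$
with $h$ flat. Let $N_r$ be the compact manifold obtained by deleting the part
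$t<-r$ of each cusp. A {\em slope} is a primitive element of $\pi_1(T^3)$, and
its length is measured with $h$. Given one slope on each cusp, the corresponding
{\em Dehn filling} is obtained by attaching copies of $D^2\times T^2$ to $N_0$,
with each $\partial D^2$ glued along the chosen slope. It has the same Euler
characteristic as $N$.

We will need the standard construction \cite{sch} of non-positively curved
metrics on such fillings.

\begin{lem}\label{fill}
If all the slopes have length greater than $2\pi e^{r}$, the Dehn filling
carries a metric of non-positive sectional curvature which contains $N_r$
isometrically.
\end{lem}

\begin{proof}
Choose Euclidean coordinates $(\theta,x,y)$ on the universal cover of $(T^3,h)$
so that the slope is translation by $L$ in the $\theta$ direction. Since
$2\pi/L<e^{-r}$, there are smooth convex functions $u(t)$ and $v(t)$, both equal
to $e^t$ for $t\geq-r$, with $u'=2\pi/L$ and $v'=0$ for $t\leq-r-\frac12$. Both
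are positive at $-r-\frac12$, and $u$ vanishes at some $t_0<-r-\frac12$. On
$t>t_0$, consider the metric
$$dt^2+u^2d\theta^2+v^2(dx^2+dy^2).$$
Its curvature operator is diagonal in the coordinate $2$-planes, with entries
$$-u''/u,\qquad -v''/v,\qquad -u'v'/(uv),\qquad -(v'/v)^2,$$
all of which are non-positive. Near $t_0$, the metric is the quotient of a flat
$D^2\times\RR^2$ by a free action of $\ZZ^2$, with the core removed. It
therefore extends smoothly to the filling.
\end{proof}

\begin{prop}\label{ineq}
Given $N$ and $\epsilon>0$, every Dehn filling $X$ of $N$ with sufficiently long
slopes has the following property. If a compact oriented Einstein $4$-manifold
$M$ admits a map to $X$ of degree $d\neq0$, then
$$(2\chi-3|\tau|)(M)\geq|d|\,\big(2\chi(X)-\epsilon\big).$$
\end{prop}

\begin{proof}
By (\ref{hyp}), we can choose $r$ so large that
$$\frac{3}{2\pi^2}(\tanh r)^4\Vol(N_r)\geq2\chi(N)-\epsilon.$$
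If the slopes are longer than $2\pi e^{2r}$, Lemma \ref{fill} gives $X$ a
non-positively curved metric containing $N_{2r}$. Now apply Lemma \ref{vol} with
$U=N_r$, and then use (\ref{ht}).
\end{proof}

To bring symplectic geometry into the picture, we quote three results.
\begin{description}
\item{(a)} Let $\Sigma$ be the surface of genus $2$. Martelli \cite{mar} found
nine disjoint tori in $\Sigma\times\Sigma$, each a product of two simple closed
curves, such that $\Sigma\times\Sigma$ is a Dehn filling of a finite-volume
hyperbolic manifold and these tori are its cores. The curves cut $\Sigma$ into
eight pentagons, and are closed geodesics when the pentagons are taken to be
regular and right-angled. The tori are Lagrangian for a product symplectic form.
\item{(b)} Let $T$ be a Lagrangian torus in a symplectic $4$-manifold, with
meridian $\mu$. Let $\ell$ be a primitive class in $H_1(T)$, pushed off by the
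Lagrangian framing. For any integer $n$, removing a small neighborhood of $T$
and filling along $\mu+n\ell$ produces a symplectic manifold. This is
{\em Luttinger surgery} \cite{lut,adk}.
\item{(c)} For a fixed $N$ with toral cusps, every Dehn filling whose slopes are
all sufficiently long admits an Einstein metric \cite{and,bam}.
\end{description}

\begin{proof}[Proof of Theorem \ref{A}]
Let $Z$ be a connected $m$-fold cover of $\Sigma\times\Sigma$. The preimage of
Martelli's link is a union of disjoint Lagrangian tori, and its complement $N$
is again hyperbolic, of finite volume. Perform a Luttinger surgery with
coefficient $n$ on each of these tori, and call the result $X$. Torus surgery
changes neither the Euler characteristic nor the signature. Thus $X$ is
symplectic, with $\chi=4m$, $\tau=0$ and $c_1^2=8m$.

The lengths of the slopes $\mu+n\ell$ tend to infinity with $n$. We may
therefore choose $n$ so large that (c) and Lemma \ref{fill} both apply, and so
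that Proposition \ref{ineq} holds with $\epsilon=\frac12$. Then $X$ admits an
Einstein metric. It is also aspherical, by the Cartan-Hadamard theorem, and
hence minimal.

If $M$ is homotopy equivalent to $X\# k\overline{\CP}_2$, it admits a map to $X$
of degree $\pm1$, and
$$(2\chi-3|\tau|)(M)=2(4m+k)-3k=2\chi(X)-k.$$
If $M$ is Einstein, Proposition \ref{ineq} therefore gives $k\leq\frac12$, so
that $k=0$.
\end{proof}

For Theorem \ref{B}, we replace the disks in the filling by surfaces of positive
genus. Let $S_j$ be the closed oriented surface of genus $j\geq1$, and let
$S_j^\circ$ be the complement of an open disk in $S_j$.

\begin{lem}\label{sum}
Let $Y$ be obtained by attaching a copy of $S_j^\circ\times T^2$ to each
boundary component of $N_0$. Then $\pi_1(Y)$ contains $\ZZ^3$. Moreover, for
{\em every} $r$, the manifold $Y$ carries a metric of non-positive sectional
curvature which contains $N_r$ isometrically.
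\end{lem}

\begin{proof}
After an isotopy, the gluing maps are linear. On each cusp, join $h$ by a path
of translation-invariant metrics $h_t$ to a metric $h'$ for which the splitting
$\partial S_j^\circ\times T^2$ is orthogonal. Let this happen over a long
interval contained in $t<-r$. The curvature of $dt^2+e^{2t}h_t$ depends only on
$h_t^{-1}\dot h_t$ and $h_t^{-1}\ddot h_t$, so it is negative if the path is
traversed slowly enough.

Further down the cusp, replace $e^{2t}h'$ by $v^2h'$, with $v$ convex and
eventually constant, as in Lemma \ref{fill}. This keeps the curvature
non-positive and makes the end cylindrical. The same operation, applied to a
cusped hyperbolic surface and followed by a rescaling, gives $S_j^\circ$ a
non-positively curved metric with a cylindrical collar of any desired
circumference. We may now attach its product with a flat $T^2$.

The gluing tori are totally geodesic in the resulting metric, and are therefore
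$\pi_1$-injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\Sigma'\to\Sigma$ be the $16$-fold cover with deck group
$H_1(\Sigma,\ZZ_2)$. Each component of the preimage of an essential simple
closed curve is then homologically non-trivial. For a non-separating curve, this
is seen by projecting to $\Sigma$. For a separating curve, the dual graph of the
preimage is the complete bipartite graph $K_{4,4}$, which no single edge
disconnects.

Hence $Z=\Sigma'\times\Sigma'$ has $\chi=1024$, and the components $T_i$ of the
preimage of Martelli's link are all non-zero in $H_2(Z,\RR)$. Choose a closed
$2$-form $\eta$ with non-zero integral on every $T_i$. After adding an exact
form, we may assume that $\eta$ restricts to an area form on each of them.
Adding a small multiple of $\eta$ to the product symplectic form then makes all
the $T_i$ symplectic, as in \cite{gom}.

Let $Y_j$ be the symplectic sum \cite{gom} of $Z$ with one copy of
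$S_j\times T^2$ along each $T_i$. This is a manifold of the kind described in
Lemma \ref{sum}, with $N=Z\setminus\bigcup T_i$. It is therefore aspherical, and
so minimal. It has $\chi=\chi(N)=1024$ and $\tau=0$, so $c_1^2=2048$. It also
has a $\pi_1$-surjective map to $S_j$, so that
$$b_+(Y_j)=\tfrac12\chi(Y_j)-1+b_1(Y_j)\geq2j.$$

Suppose that $M=Y_j\# k\overline{\CP}_2$ carries an Einstein metric $g$, which
we normalize so that $\Ric=-3g$. Apply Lemma \ref{vol} with $U=N_r$, using the
metric of Lemma \ref{sum} that contains $N_{2r}$. Letting $r\to\infty$ gives
$\Vol(M,g)\geq\Vol(N)$. By (\ref{ht}) and (\ref{hyp}), we then have
$$2\chi(N)-k\geq\frac{3}{2\pi^2}\Vol(M,g)\geq2\chi(N).$$
Thus $k=0$ and equality holds, so (\ref{gb}) gives $W_+=W_-=0$. But then $M$ is
a compact hyperbolic manifold, and its fundamental group cannot contain $\ZZ^3$.
This contradicts Lemma \ref{sum}.
\end{proof}

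We now turn to Theorem \ref{C}. The local model belongs to the family of
Einstein metrics found by Page and Pope \cite{pp}, known to physicists as
Taub-bolt-AdS; see also \cite{mps}. Let $\sigma_1,\sigma_2,\sigma_3$ be the
usual invariant coframe on $S^3$, in which the unit round metric is
$\frac14\sum\sigma_i^2$. For any constant $b$, the metric
\begin{equation}\label{model}
\begin{gathered}
g_b=\frac{dR^2}{V}+\frac V4\,\sigma_3^2+\frac{R^2-1}{4}(\sigma_1^2+\sigma_2^2),\\
V=R^2-1-\frac{bR}{R^2-1},
\end{gathered}
\end{equation}
satisfies $\Ric=-3g_b$ where $R>1$ and $V>0$. When $b=0$, it is the hyperbolic
metric, with $R=\cosh\rho$ and $\rho$ the distance from the origin. In general,
$g_b$ differs from the hyperbolic metric by $O(e^{-3\rho})$, together with all
derivatives.

For $p\geq3$, define $R_0>1$ and $b>0$ by
\begin{equation}\label{bolt}
3R_0+\frac1{R_0}=2p,\qquad b=\frac{(R_0^2-1)^2}{R_0}.
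\end{equation}
Then $V(R_0)=0$, $V'(R_0)=2p$, and $V>0$ for $R>R_0$. On $S^3/\ZZ_p$, the form
$\sigma_3$ has period $4\pi/p$ along the Hopf fibers, so these fibers close up
at $R_0$ with cone angle $2\pi$. Thus $g_b$ becomes a smooth complete Einstein
metric on ${\mathcal O}(-p)$, asymptotic to $\HH^4/\ZZ_p$.

The gluing is governed by the operator $L=\nabla^*\nabla-2\mathring{\mathcal R}$
on symmetric $2$-tensors, where $\mathring{\mathcal R}$ is the usual action of
the curvature tensor \cite{bes}. The key point is that the model satisfies the
chiral curvature condition of Fine, Krasnov and Singer \cite{fks}.

\begin{lem}\label{stable}
There is a constant $\kappa>0$, depending only on $p$, such that
$$\int\langle Lh,h\rangle\geq\kappa\int\big(|\nabla h|^2+|h|^2\big)$$
for all compactly supported $h$ on $({\mathcal O}(-p),g_b)$, and likewise on any
oriented hyperbolic $4$-manifold.
\end{lem}

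\begin{proof}
On an Einstein manifold with $\Ric=-3g$, the operator $L$ preserves the
splitting into pure-trace and trace-free tensors. It acts on the former as
$\nabla^*\nabla+6$.

The trace-free tensors form the bundle $\Lambda^+\otimes\Lambda^-$, on which
$\mathring{\mathcal R}=W_++W_--\frac s{12}$. Regard them as anti-self-dual
$2$-forms with values in $\Lambda^+$. Since the metric is Einstein, the
curvature of $\Lambda^+$ is self-dual, so the twisted Hodge Laplacian on these
forms is $\Delta_d=\nabla^*\nabla-2W_-+\frac s3$. Hence
$$L=\Delta_d-2\Big(W_++\frac s{12}\Big),\qquad \Delta_d\geq0.$$

For a hyperbolic metric, $W_++\frac s{12}=-I$. For the metric (\ref{model}),
with the appropriate orientation, the eigenvalues of $W_++\frac s{12}$ are
$$-1+\frac b{(R+1)^3},\qquad-1-\frac b{2(R+1)^3},\qquad-1-\frac b{2(R+1)^3}.$$
Indeed, the first is $-\frac d{dR}\big(\frac{V'}2+\frac V{R^2-1}\big)$, the
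other two are equal by symmetry, and the three add up to $-3$. By (\ref{bolt}),
$$\frac b{(R+1)^3}\leq\frac{(R_0-1)^2}{R_0(R_0+1)}<1,$$
so all the eigenvalues are uniformly negative. Thus $\int\langle Lh,h\rangle$
dominates a positive multiple of $\int|h|^2$. Since the curvature is bounded, it
also dominates a positive multiple of $\int|\nabla h|^2$.
\end{proof}

We next need orbifolds with a great deal of room around each singular point, but
with few singular points. We obtain them by Scott's reflection trick \cite{sco}.

\begin{lem}\label{orb}
Let $p=3$ or $5$. For every $T>0$, there is a compact orientable hyperbolic
$4$-orbifold $O_T$ with at least one and at most $2^{120}$ singular points. Each
is modeled on $\CC^2/\ZZ_p$, and their open $T$-neighborhoods are disjoint
copies of the ball of radius $T$ in $\HH^4/\ZZ_p$. All the $O_T$ cover a single
compact orbifold.
\end{lem}

\begin{proof}
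Let $P\subset\HH^4$ be the regular right-angled $120$-cell, centered at $o$, and
let ${\mathcal W}$ be the group generated by the reflections in its facets. The
symmetries of $P$ include the binary icosahedral group, acting on $T_o\HH^4$ by
quaternionic left multiplication. They therefore include an element $\zeta$ of
order $p$ which acts on $T_o\HH^4\cong\CC^2$ as a scalar. This element
normalizes ${\mathcal W}$, and its non-trivial powers fix only $o$.

Consider the half-spaces which are bounded by walls of the tessellation
${\mathcal W}\cdot P$ and contain the ball $B(o,T)$. Their intersection $Q$ is a
compact right-angled polytope \cite{sco,alr}, and is invariant under $\zeta$.
The reflections in the facets of $Q$ generate a subgroup
${\mathcal W}_Q\subset{\mathcal W}$, each orbit of which meets $Q$ in exactly
one point.

Let $\Gamma_0$ be the intersection of ${\mathcal W}_Q$ with the kernel of the
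abelianization ${\mathcal W}\to(\ZZ_2)^{120}$. This group is torsion-free,
preserves orientation, is normalized by $\zeta$, and has index at most $2^{120}$
in ${\mathcal W}_Q$. Set
$$\Gamma=\Gamma_0\rtimes\langle\zeta\rangle,\qquad O_T=\HH^4/\Gamma.$$

Suppose that a non-trivial $\gamma\in\Gamma$ fixes a point $wx$, where $x\in Q$
and $w\in{\mathcal W}_Q$. Write $w^{-1}\gamma w=w'\zeta^i$ with
$w'\in{\mathcal W}_Q$. Since $\Gamma_0$ is torsion-free, $\zeta^i\neq1$. The
points $x$ and $\zeta^ix$ of $Q$ lie in one ${\mathcal W}_Q$-orbit, so they
coincide. Hence $x=o$ and $w'=1$.

Thus every singular point is the image of some $wo$. As $p$ is prime, its local
group is $w\langle\zeta\rangle w^{-1}$. There are at most
$[{\mathcal W}_Q:\Gamma_0]$ such points, and $o$ gives one of them. Finally, the
open balls $B(wo,T)$ lie in distinct copies of $Q$, and so are disjoint. Each
$O_T$ covers $\HH^4/({\mathcal W}\rtimes\langle\zeta\rangle)$.
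\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $M_T$ be the blow-up of $O_T$ at its singular points. Near each of them, let
$\rho$ be the hyperbolic distance to the point, and set $R=\cosh\rho$. For large
$T$, define a metric $\bar g$ on $M_T$ as follows. Use the model $g_b$ where
$\rho\leq T-1$, and the hyperbolic metric outside the $T$-neighborhoods. In
between, use (\ref{model}) with $b$ multiplied by a fixed cut-off function of
$\rho-T$. Below, all constants are independent of $T$.

The metrics $\bar g$ have uniformly bounded geometry. Near the exceptional
spheres, this is because the model is fixed. Away from them, it is because the
$O_T$ all cover one compact orbifold. The error $E=\Ric_{\bar g}+3\bar g$ is
$O(e^{-3T})$, with all derivatives, and is supported in at most $2^{120}$ shells
of volume $O(e^{3T})$. Fixing $\alpha\in(0,1)$, we therefore have
\begin{equation}\label{err}
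\|E\|_{C^{0,\alpha}}+\|E\|_{L^2}\leq Ce^{-3T/2}.
\end{equation}

Choose functions $\psi_0,\psi_1,\ldots$ on $M_T$ with $\sum\psi_i^2=1$ and
$|d\psi_i|\leq C/T$. We take $\psi_0$ to vanish wherever $\rho\leq T/2$, and we
take each of the others to be supported in one of the regions $\rho\leq T-1$.
For the operator $L$ of $\bar g$, we have
$$\int\langle Lh,h\rangle=\sum_i\int\langle L(\psi_ih),\psi_ih\rangle
-\sum_i\int|d\psi_i|^2|h|^2 .$$
Lemma \ref{stable} applies directly to the terms with $i\geq1$. It also applies
to the term $i=0$, with an arbitrarily small loss, since $\bar g$ is within
$O(e^{-3T/2})$ of the hyperbolic metric on the support of $\psi_0$. For large
$T$, it follows that
\begin{equation}\label{gap}
\int\langle Lh,h\rangle\geq\frac\kappa2\int|h|^2 .
\end{equation}

We now solve the Einstein equation in Bianchi gauge. Let
$\beta_g=\delta_g+\frac12d\tr_g$, and set
$$\Phi(g)=\Ric_g+3g+\delta_g^*\beta_{\bar g}(g).$$
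Then $\Phi(\bar g)=E$. The linearization of $\Phi$ at $\bar g$ is $\frac12L$,
plus a zeroth-order term of size $O(|E|)$. Equip the domain with the norm
$\|\cdot\|_{C^{2,\alpha}}+\|\cdot\|_{H^2}$, and the target with the norm in
(\ref{err}). By (\ref{gap}), the linearization has a uniformly bounded inverse
on $L^2$. Since the geometry is uniformly bounded, local Schauder and $L^2$
estimates turn this into a uniform bound for the inverse in the chosen norms.

The non-linear remainder ${\mathcal N}$ of $\Phi$ satisfies
$$\|{\mathcal N}(h)-{\mathcal N}(h')\|\leq C(\|h\|+\|h'\|)\,\|h-h'\|$$
for small $h$ and $h'$. In view of (\ref{err}), the contraction mapping theorem
therefore produces a solution $g=\bar g+h$ of $\Phi(g)=0$ with
$\|h\|=O(e^{-3T/2})$, once $T$ is large. It is smooth by elliptic regularity.

Applying $\beta_g$ to the equation $\Phi(g)=0$ shows that the $1$-form
$\xi=\beta_{\bar g}(g)$ satisfies $(\nabla^*\nabla-\Ric_g)\xi=0$. But $g$ is
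$C^2$-close to $\bar g$, so $\Ric_g$ is negative definite. Hence $\xi=0$, and
$\Ric_g=-3g$. Finally, $\Vol(M_T,g)\to\infty$ as $T\to\infty$, so
$\chi(M_T)\to\infty$ by (\ref{ht}).
\end{proof}

The restriction $p\geq3$ enters through the first equation of (\ref{bolt}),
which has no solution $R_0>1$ when $p=1$ or $2$. This construction therefore
cannot blow up a smooth point, and for compact hyperbolic manifolds Sambusetti's
obstruction shows that no other construction can.

It is equally clear why the proof of Theorem \ref{A} stops short of complex
surfaces. It needs the scalar-curvature term in (\ref{gb}) to account for almost
all of $c_1^2(X)$. For a K\"ahler-Einstein metric, that term accounts for
exactly one third. The natural test case is a ball quotient blown up at one
point. Is there an Einstein metric on such a manifold? An argument excluding one
would have to control the Weyl curvature as precisely as Lemma \ref{vol}
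controls the volume.

\end{document}
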